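\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}

\title{Sampling Constraint Satisfaction Solutions by Alternating Between Two Halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

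\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feng, He and Yin that the solutions of a constraint satisfaction problem with atomic constraints can be sampled almost uniformly, in close to linear time, under a local lemma condition. Each variable is written as a function of two independent halves, so that every bad event becomes the intersection of two unlikely events, one on each half. The algorithm resamples the two halves in turn, and a union bound over paths shows that logarithmically many rounds suffice. The only outside tools are standard forms of the local lemma. The exponent $350$ in the original condition drops to $9$, so the same statement also covers the applications to hypergraph colorings and CNF formulas.
\end{abstract}

\maketitle

\section{Introduction}

A constraint satisfaction problem (CSP) asks for an assignment of variables that avoids a given family of bad events. Suppose that each bad event has probability at most $p$ and shares variables with at most $D$ others. If $pD\lesssim 1$, then the \emph{Lov\'asz local lemma} (LLL)~\cite{EL75} guarantees a solution, and the algorithm of Moser and Tardos~\cite{MT10} finds one.

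The \emph{sampling LLL} asks for a nearly uniform solution. This needs the stronger condition $pD^2\lesssim1$ unless $\mathbf{NP}=\mathbf{RP}$~\cite{BGGGS19}. Its study began with Guo, Jerrum and Liu~\cite{GJL19} and Moitra~\cite{Moi19}. Feng, Guo, Yin and Zhang~\cite{FGYZ20} reached close to linear time for CNF formulas by running the Glauber dynamics on a set of marked variables. Feng, He and Yin~\cite{FHY21} extended this to all CSPs with \emph{atomic} bad events, assuming $pD^{350}\lesssim1$.

The regime has since been widened several times. For atomic events, Jain, Pham and Vuong~\cite{JPV21} reached $p^{0.142}D\lesssim1$, and He, Sun and Wu~\cite{HSW21} gave a perfect sampler for $p^{0.175}D\lesssim1$. After further progress in~\cite{HWY22,WY24}, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26} obtained an exact sampler for general CSPs with $4\mathrm{e}p(D+1)^2\le1$, in expected near-linear time. Approximate samplers at this scale, building on their counting method, are given in~\cite{Ach26,JMP26}.

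Our concern is the simplicity of the proof. The closest work in this respect is~\cite{HSW21}. It combines a reduction of domain sizes, a marking of variables, a bounding chain, coupling from the past, and an information percolation argument in space and time. The sampler of~\cite{LWYZZ26} realizes a signed expansion over $2$-trees by recursively deleting and reinserting constraints. We show that for the theorem of~\cite{FHY21}, a Gibbs sampler with two blocks and a one-step coupling are enough.

\subsection{Our results}
An \emph{atomic instance} has a set $V$ of $n$ independent variables, each $v$ being uniform on a finite domain $Q_v$ with $|Q_v|\ge2$, and a family $\cB$ of $m$ bad events. Each $B\in\cB$ is the event that a nonempty set $\vbl(B)\subseteq V$ of variables takes one specified assignment $\sigma_B$. Two events are adjacent in the \emph{dependency graph} $G$ if they share a variable. Let $D$ be the maximum degree of $G$, and put
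\[
\Delta=D+1,\qquad p=\max_{B}\Pr[B],\qquad k=\max_B|\vbl(B)|,\qquad q=\max_v|Q_v|.
\]
Let $\mu$ be the uniform distribution on the assignments avoiding all bad events. For $0<\epsilon<1$, an \emph{$\epsilon$-sample} is a random assignment whose law is within total variation distance $\epsilon$ of $\mu$. Our running times hold in the worst case, $\tO$ hides a factor $\mathrm{polylog}(n,1/\epsilon,q,\Delta)$, and $\log$ has base $2$.

The following is the main theorem of Feng, He and Yin.

\begin{theorem}[{\cite[Theorem 1.1]{FHY21}}]\label{thm:FHY}
Let $0<\zeta\le2^{-400}$. For atomic instances with
\[
\ln\frac1p\ge350\ln D+3\ln\frac1\zeta,
\]
an $\epsilon$-sample can be generated in time $\tO\big((D^2k+q)\,n\,(n/\epsilon)^\zeta\big)$.
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:main}
Let $0<\zeta\le1$. For atomic instances with
\begin{equation}\label{eq:regime}
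\ln\frac1p\ge9\ln(6\Delta)+3\ln\frac1\zeta,
\end{equation}
an $\epsilon$-sample can be generated in time $\tO\big((\Delta^2+\Delta k+q)\,n\,(n/\epsilon)^\zeta\big)$.
\end{theorem}

This also implies Theorems 1.3 and 1.4 of~\cite{FHY21}, on hypergraph colorings and CNF formulas, which are proved there with a separate coupling; see Section~\ref{sec:subclasses}. The exponent $9$ is weaker than those of the later works cited above.

\subsection{Technique overview}
Consider first a CNF formula. Divide the variables into two halves so that every clause has many variables in each, and resample the halves alternately, each from its conditional distribution given the other.

Whatever the values on one half, the other half is an instance of the local lemma. So after each round, \emph{conditionally on the whole past}, the clauses left unsatisfied by the half just drawn form a sparse random set. Its connected components are small, and the next round can treat them separately by rejection sampling. Now let two runs use the same proposals. They make the same choice on every component that they have in common. A disagreement can therefore spread only along a path of unsatisfied clauses, and such paths are rare enough to make the disagreements die out geometrically.

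For general domains a bad event may involve only a few variables, so we divide each variable itself. Tile a square by $|Q_v|$ rectangles of equal area, one for each value. The two coordinates of a random point in the square are the two halves of $v$.

Several ingredients come from earlier work. Dividing the variables with the algorithmic LLL is Moitra's marking~\cite{Moi19}. Rejection sampling on small components is used as in~\cite{FGYZ20,FHY21}, and the components are bounded by the tree argument of Beck and Alon~\cite{Bec91,Alo91}. The columns of our tiling form a state compression in the sense of~\cite{FHY21}, and writing a variable as a function of several independent ones is the idea of state tensorization~\cite{HSW21}. The two-block Gibbs sampler is classical; see~\cite{TW87,BCSV17}. Our coupling is a form of disagreement percolation~\cite{BM94}, and charging every second event on a path appears, for example, in~\cite{HSW21}. What is new, to our knowledge, is to give the two halves symmetric roles and to resample a whole half at once. No single-site marginal then needs to be estimated or coupled.

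\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls the local lemma. Section~\ref{sec:split} defines the two halves and Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:main} derives the results from three lemmas, whose proofs occupy Sections~\ref{sec:construct}, \ref{sec:reject} and~\ref{sec:mix}.

\section{Models and preliminaries}\label{sec:prelim}

\subsection{Atomic instances}
A set of bad events is \emph{independent} if its members have pairwise disjoint sets of variables. The \emph{components} of $\cA\subseteq\cB$ are those of the subgraph of $G$ induced by $\cA$. The events that contain a given variable $v$ form a clique in $G$. Hence
\[
m\le\sum_{B\in\cB}|\vbl(B)|\le n\Delta,
\]
and at most one component of $\cA$ has an event containing $v$. We denote this component by $K_v(\cA)$, and put $K_v(\cA)=\emptyset$ if there is none.

As in~\cite{FHY21}, drawing a uniform integer from a range of size $N$ costs $O(\log N)$.

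\subsection{Lov\'asz local lemma}
We use three standard statements, with the same weight $x$ on every event. Their usual hypothesis is $\Pr[E]\le x(1-x)^D$. It follows from the one below, because
\begin{equation}\label{eq:half}
(1-x)^\Delta\ge\frac12\qquad\text{for }0\le x\le\frac1{2\Delta}.
\end{equation}

\begin{theorem}\label{thm:LLL}
Let $0<x\le\frac1{2\Delta}$. Let $\cE$ be a finite family of events on independent variables. Suppose that each has probability at most $x/2$ and shares variables with at most $D$ others.
\begin{enumerate}
\item[(a)] \cite{EL75} With probability at least $(1-x)^{|\cE|}$, no event of $\cE$ occurs.
\item[(b)] \cite[Theorem 2.1]{HSS11} If an event $F$ shares variables with at most $j$ events of $\cE$, then
\[
\Pr[F\mid\text{no event of $\cE$ occurs}]\le(1-x)^{-j}\,\Pr[F].
\]
\item[(c)] \cite[Theorem 1.2]{MT10} Start from a random assignment and, while some event of $\cE$ occurs, resample its variables. The expected number of resamplings is at most $|\cE|x/(1-x)$.
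\end{enumerate}
\end{theorem}

\section{State splitting}\label{sec:split}

\begin{definition}[splitting]
A \emph{splitting} of a variable $v$ consists of nonempty finite sets $\Omega_v^0,\Omega_v^1$ and a map $f_v:\Omega_v^0\times\Omega_v^1\to Q_v$ whose fibers are rectangles of equal cardinality:
\[
f_v^{-1}(a)=J^0_{v,a}\times J^1_{v,a}\qquad(a\in Q_v).
\]
The \emph{sides} of this rectangle are the two numbers $|J^i_{v,a}|/|\Omega^i_v|$. A splitting of the instance consists of a splitting of every variable.
\end{definition}

Fix a splitting. For $i\in\{0,1\}$, let $\pi^i$ be the uniform distribution on the \emph{half} $\Omega^i=\prod_v\Omega^i_v$. Let $f:\Omega^0\times\Omega^1\to\prod_vQ_v$ apply $f_v$ in each coordinate. For $B\in\cB$ define
\[
B^i=\big\{y\in\Omega^i:\ y(v)\in J^i_{v,\sigma_B(v)}\text{ for all }v\in\vbl(B)\big\},
\]
which we regard as an event on the variables $\vbl(B)$. Then $B$ occurs at $f(y^0,y^1)$ if and only if $y^0\in B^0$ and $y^1\in B^1$.

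Let $\nu$ be the uniform distribution on the pairs $(y^0,y^1)$ that lie in none of the sets $B^0\times B^1$. All fibers of $f$ have the same size, so $f$ maps $\nu$ to $\mu$. It is thus enough to sample from $\nu$. We can do so when both halves of every bad event are unlikely.

\begin{condition}\label{cond}
For all $B\in\cB$ and $i\in\{0,1\}$, we have $\pi^i(B^i)\le\tau$, where $\tau=\dfrac{\zeta}{27\Delta^2}$ and $0<\zeta\le1$.
\end{condition}

\begin{lemma}[splitting construction]\label{lem:construct}
Given an atomic instance and an integer $T\ge1$, one can find, with probability at least $1-2^{-T}$ and in time $\tO\big(T(\Delta^2+\Delta k+q)n\big)$, a splitting such that
\[
\pi^i(B^i)\le8\Delta p^{1/3}\qquad\text{for all }B\in\cB,\ i\in\{0,1\}.
\]
For this splitting, sampling from $\Omega_v^i$, evaluating $f_v$ and testing membership in $J^i_{v,a}$ take time $\tO(1)$.
\end{lemma}

We prove this in Section~\ref{sec:construct}. Note that~\eqref{eq:regime} says exactly that $8\Delta p^{1/3}\le\tau$.

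\section{The sampling algorithm}\label{sec:alg}

Fix a splitting that satisfies Condition~\ref{cond}, and set
\[
T=2\left\lceil\log\frac{4n\Delta}{\epsilon}\right\rceil,\qquad R=\left\lceil2T\left(\frac n\epsilon\right)^{\zeta}\right\rceil.
\]
From now on the superscripts in $\Omega^t$, $\pi^t$ and $B^t$ are read modulo $2$. Round $t$ of Algorithm~\ref{alg} draws $X_t\in\Omega^t$ and records the set $\cA_t$ of bad events that $X_t$ does not rule out. These are the events that the next round must avoid.

\begin{algorithm}[ht]
\caption{Alternating sampler}\label{alg}
$\cA_0\gets\emptyset$\;
\For{$t=1,\dots,T$}{
 draw independent \emph{proposals} $W_{t,1},\dots,W_{t,R}$ from $\pi^t$\;
 \ForEach{$v\in V$}{
  let $j$ be the least index such that $W_{t,j}\notin B^t$ for all $B\in K_v(\cA_{t-1})$\;
  if there is no such index, stop and return an arbitrary assignment\;
  $X_t(v)\gets W_{t,j}(v)$\;
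 }
 $\cA_t\gets\{B\in\cB: X_t\in B^t\}$\;
}
\Return{$f(X_T,X_{T-1})$}\;
\end{algorithm}

The \emph{idealized algorithm} is Algorithm~\ref{alg} with an infinite sequence of proposals in each round. The analysis rests on the following description of a single round.

\begin{lemma}\label{lem:round}
Run round $t$ of the idealized algorithm from an arbitrary fixed set $\cA_{t-1}\subseteq\cB$.
\begin{enumerate}
\item[(a)] The law of $X_t$ is $\pi^t$ conditioned on avoiding $B^t$ for all $B\in\cA_{t-1}$.
\item[(b)] Every independent set $I\subseteq\cB$ satisfies $\Pr[I\subseteq\cA_t]\le(2\tau)^{|I|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:LLL} applies to $(B^t)_{B\in\cA_{t-1}}$ with $x=2\tau$. In particular, the conditioning in (a) has positive probability. The conditioned law is a product over the components of $\cA_{t-1}$ and the variables outside them. The algorithm draws each factor by rejection sampling. Different factors read disjoint coordinates of the proposals, so they are drawn independently. This proves (a).

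The event $\bigcap_{B\in I}B^t$ has $\pi^t$-probability at most $\tau^{|I|}$, and shares variables with at most $\Delta|I|$ of the avoided events. By Theorem~\ref{thm:LLL}(b) and~\eqref{eq:half}, the conditioning multiplies its probability by at most $(1-2\tau)^{-\Delta|I|}\le2^{|I|}$.
\end{proof}

Each round uses fresh proposals, so the lemma also holds conditionally on all earlier rounds.

\section{Proofs of the main results}\label{sec:main}

\subsection{Atomic instances}
The next two lemmas assume Condition~\ref{cond}. They are proved in Sections~\ref{sec:reject} and~\ref{sec:mix}.

\begin{lemma}\label{lem:reject}
The idealized algorithm uses an index $j>R$ with probability at most $2mT\,2^{-T}$.
\end{lemma}

\begin{lemma}\label{lem:mix}
The output of the idealized algorithm is within total variation distance $4m\,2^{-T}$ of $\mu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
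Construct a splitting by Lemma~\ref{lem:construct}, and return an arbitrary assignment if this fails. Otherwise Condition~\ref{cond} holds by~\eqref{eq:regime}, and we run Algorithm~\ref{alg}. It agrees with the idealized algorithm unless the latter uses an index $j>R$. So the distance of the output from $\mu$ is at most
\[
(1+2mT+4m)\,2^{-T}\le(2T+5)\,n\Delta\,2^{-T}\le4n\Delta\,2^{-T/2}\le\epsilon,
\]
where we used $2T+5\le4\cdot2^{T/2}$ for $T\ge4$.

The incidence graph of variables and events has size $O(n\Delta)$. In each round, one search of this graph finds the components of $\cA_{t-1}$. A proposal is drawn and tested against all components in time $\tO(n\Delta)$, and $\cA_t$ is computed in the same time. Algorithm~\ref{alg} therefore takes time $\tO(TRn\Delta)=\tO(\Delta n(n/\epsilon)^\zeta)$. Adding the cost in Lemma~\ref{lem:construct} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FHY}]
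If $D\ge2$, then $6\Delta\le D^5$ and $\Delta^2+\Delta k=O(D^2k)$, so Theorem~\ref{thm:main} applies and gives the required time.

If $D\le1$, each component of $G$ has at most two events. A uniform assignment avoids them with probability at least $1/2$, because $p\le1/2$ when $D=0$ and $p\le\zeta^3$ when $D=1$. There are at most $n$ components. Rejection sampling with $\lceil\log(n/\epsilon)\rceil$ trials on each gives an $\epsilon$-sample in time $\tO(qn)$.
\end{proof}

\subsection{Subclasses of CSP formulas}\label{sec:subclasses}

\begin{corollary}
An $\epsilon$-sample can be generated in each of the following settings.
\begin{enumerate}
\item[(a)] Proper $q$-colorings of a $k$-uniform hypergraph of maximum degree $d$, if $k\ge13$ and $q\ge(6kd)^{9/(k-12)}$. The time is $\tO(q^2k^2d^2n(n/\epsilon)^{1/q})$.
\item[(b)] Solutions of a $k$-CNF formula in which each variable occurs in at most $d$ clauses, if $0<\zeta\le1$ and $k\ge9\log(6dk)+3\log(1/\zeta)$. The time is $\tO(d^2k^2n(n/\epsilon)^\zeta)$.
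\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}. In (a), take one bad event for each hyperedge and color, so that $p=q^{-k}$ and $\Delta\le qkd$, and let $\zeta=1/q$. In (b), $p=2^{-k}$ and $\Delta\le dk$.
\end{proof}

Part (a) contains \cite[Theorem 1.3]{FHY21}, which assumes $k\ge30$ and $q\ge15d^{9/(k-12)}+650$, since then $(6k)^{9/(k-12)}\le15$. Part (b) contains \cite[Theorem 1.4]{FHY21}, which assumes $\zeta\le2^{-20}$ and $k\ge13\log(dk)+3\log(1/\zeta)$, since then $k^4\ge60^4\ge6^9$.

\section{Splitting construction}\label{sec:construct}

\begin{proof}[Proof of Lemma~\ref{lem:construct}]
We first split a single variable $v$. Let $s=|Q_v|$ and $r=\lfloor\sqrt s\rfloor$, and write $s=cr+b$ with $0\le b<r$. As $c\ge r$, we can partition $Q_v$ into $c-b$ groups of size $r$ and $b$ groups of size $r+1$. Number the members of each group starting from $0$, and take
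\[
\Omega_v^0=Q_v,\qquad\Omega_v^1=\{0,1,\dots,r(r+1)-1\}.
\]
If the group of $y$ has size $g$, let $f_v(y,z)$ be its member with number $z\bmod g$. Since $g$ divides $r(r+1)$, the fiber of a value in this group is a rectangle with sides $w=g/s$ and $h=1/g$. Its area is $1/s$, so this is a splitting. We claim that
\begin{equation}\label{eq:sides}
\frac{w+h}2\le s^{-1/3}.
\end{equation}
For $s=2$ and $s=3$ all groups are singletons, and the claim reads $(3/4)^3\le1/2$ and $(2/3)^3\le1/3$. For $s\ge4$ we have $g\ge2$ and $|g-\sqrt s|\le1$, so
\[
\frac{w+h}2=\frac1{\sqrt s}\left(1+\frac{(g-\sqrt s)^2}{2g\sqrt s}\right)\le\frac9{8\sqrt s}\le s^{-1/3}.
\]

Now toss a fair coin for each variable, and exchange its two coordinates on heads. The number $\pi^i(B^i)$ is then a product of independent factors, one for each $v\in\vbl(B)$, and each factor is a uniformly chosen side of the rectangle of $\sigma_B(v)$. By~\eqref{eq:sides},
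\[
\E\big[\pi^0(B^0)+\pi^1(B^1)\big]\le2\prod_{v\in\vbl(B)}|Q_v|^{-1/3}\le2p^{1/3}.
\]
Let $E_B$ be the event that $\pi^0(B^0)+\pi^1(B^1)>8\Delta p^{1/3}$. It depends only on the coins of $\vbl(B)$, and has probability at most $\frac1{4\Delta}$ by Markov's inequality. By Theorem~\ref{thm:LLL}(c) with $x=\frac1{2\Delta}$, we find coins avoiding every $E_B$ after at most $m/(2\Delta-1)\le n$ resamplings in expectation. A run cut off after $2n$ resamplings thus succeeds with probability at least $1/2$. We make $T$ independent runs.

Computing $G$ and $p$, indexing the domains and forming the groups takes time $\tO((\Delta^2+q)n)$. After that, the three operations in the statement take time $\tO(1)$. Testing $E_B$ takes time $\tO(k)$: after cubing, it is a comparison of rationals formed from $O(k)$ integers of $\tO(1)$ bits each. A run makes $m$ initial tests and at most $\Delta$ tests per resampling, so it takes time $\tO(\Delta kn)$.
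\end{proof}

\section{Analysis of the rejection sampling}\label{sec:reject}

\begin{proof}[Proof of Lemma~\ref{lem:reject}]
Round $1$ uses only $j=1$. We show that each round $t\ge2$ uses an index $j>R$ with probability at most $2m\,2^{-T}$.

Suppose that $\cA_{t-1}$ has a component $K$ with $|K|>\Delta T$. Grow a set $I\subseteq K$ from a single event as follows. While $|I|<T$, fewer than $|K|$ events are within distance one of $I$ in $G$. As $K$ is connected, some event of $K$ is at distance exactly two from $I$, and we add it. The result is an independent set of size $T$, spanned by a rooted tree whose edges join events at distance two.

There are at most $m(4\Delta^2)^T$ such sets in $G$. Indeed, there are at most $4^T$ ordered rooted trees on $T$ vertices, $m$ choices for the root, and at most $\Delta^2$ choices for each other vertex given its parent. By Lemma~\ref{lem:round}(b) for round $t-1$, the probability that such a component $K$ exists is at most
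\[
m(4\Delta^2)^T(2\tau)^T\le m(8/27)^T\le m\,2^{-T}.
\]

Now fix $\cA_{t-1}$ with all components of size at most $\Delta T$. By Theorem~\ref{thm:LLL}(a), a given component accepts each proposal with probability at least
\[
(1-2\tau)^{\Delta T}\ge2^{-4\tau\Delta T}\ge2^{-\zeta T/(6\Delta)}\ge\left(\frac{\epsilon}{8n\Delta}\right)^{\zeta/(3\Delta)}\ge\frac12\left(\frac\epsilon n\right)^{\zeta}.
\]
Here we used $1-x\ge4^{-x}$ on $[0,\frac12]$, the value of $\tau$, the bound $2^{T/2}\le8n\Delta/\epsilon$, and $8\Delta\le8^\Delta$. So the component rejects the first $R$ proposals with probability at most $\mathrm{e}^{-T}\le2^{-T}$. A union bound over the at most $m$ components finishes the proof.
\end{proof}

\section{Proof of rapid mixing}\label{sec:mix}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Let $(X_t,\cA_t)$ be the run of the idealized algorithm. Independently of the proposals, draw $X'_0$ from the marginal of $\nu$ on $\Omega^0$. Let $(X'_t,\cA'_t)$ be a second run that uses \emph{the same proposals} but starts from $\cA'_0=\{B:X'_0\in B^0\}$. By Lemma~\ref{lem:round}(a), each round of the second run draws one half from its conditional law under $\nu$ given the other half. By induction, $(X'_T,X'_{T-1})$ has law $\nu$, so the second run outputs a sample from $\mu$. It suffices to bound the probability that the two outputs differ.

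For $t\ge1$ define
\[
U_t=\{v\in V:K_v(\cA_{t-1})\ne K_v(\cA'_{t-1})\},\qquad
\cS_t=\{B\in\cB:\vbl(B)\cap U_t\ne\emptyset\}.
\]
These sets are determined by the history $\cF_{t-1}$, which consists of $X'_0$ and the proposals of the rounds before $t$. The value that round $t$ gives to $v$ depends only on the proposals and on the component at $v$. Hence $X_t$ and $X'_t$ agree outside $U_t$, and
\begin{equation}\label{eq:diff}
(\cA_t\setminus\cA'_t)\cup(\cA'_t\setminus\cA_t)\subseteq\cS_t.
\end{equation}

We claim that for every $C\in\cS_{t+1}$ there is an induced path $B_1,\dots,B_\ell$ in $G$, with $\ell\ge1$, such that
\begin{enumerate}
\item[(i)] $B_1\in\cS_t$, and $B_\ell$ shares a variable with $C$;
\item[(ii)] the path lies entirely in $\cA_t$ or entirely in $\cA'_t$.
\end{enumerate}
To see this, take $v\in\vbl(C)\cap U_{t+1}$. By symmetry we may assume that $K=K_v(\cA_t)$ is not contained in $K_v(\cA'_t)$. Since $K$ is connected and has an event containing $v$, it is then not contained in $\cA'_t$ either. By~\eqref{eq:diff}, $K$ contains some $B_1\in\cS_t$. A shortest path inside $K$ from $B_1$ to an event containing $v$ proves the claim.

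Condition on $\cF_{t-1}$, which fixes $\cS_t$. At most $|\cS_t|\Delta^\ell$ choices of an induced path $B_1,\dots,B_\ell$ and an event $C$ satisfy (i). For each of them, $\{B_1,B_3,B_5,\dots\}$ is an independent set. Lemma~\ref{lem:round}(b), applied to each run separately, shows that (ii) holds with probability at most $2(2\tau)^{\lceil\ell/2\rceil}$. Since $2\tau\Delta^2\le2/27$,
\[
\E\big[\,|\cS_{t+1}|\;\big|\;\cF_{t-1}\big]
\le2|\cS_t|\sum_{\ell\ge1}\Delta^\ell(2\tau)^{\lceil\ell/2\rceil}
\le4|\cS_t|\sum_{j\ge1}(2\tau\Delta^2)^j
\le\frac12|\cS_t|.
\]
As $|\cS_1|\le m$, we get $\Pr[\cS_{T-1}\ne\emptyset]\le m\,2^{-(T-2)}$.

Finally, suppose that $\cS_{T-1}=\emptyset$. Every variable of $U_{T-1}$ belongs to some bad event, so $U_{T-1}=\emptyset$. Then $X_{T-1}=X'_{T-1}$, hence $\cA_{T-1}=\cA'_{T-1}$ and $X_T=X'_T$, and the two outputs coincide.
\end{proof}

\begin{thebibliography}{LWYZZ26}

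\bibitem[Ach26]{Ach26} D.~Achlioptas. A sampling Lov\'asz Local Lemma. arXiv:2609.18712, 2026.

\bibitem[Alo91]{Alo91} N.~Alon. A parallel algorithmic version of the local lemma. \emph{Random Structures Algorithms} 2(4), 1991.

\bibitem[BCSV17]{BCSV17} A.~Blanca, P.~Caputo, A.~Sinclair and E.~Vigoda. Spatial mixing and non-local Markov chains. arXiv:1708.01513, 2017.

\bibitem[Bec91]{Bec91} J.~Beck. An algorithmic approach to the Lov\'asz local lemma. I. \emph{Random Structures Algorithms} 2(4), 1991.

\bibitem[BGGG\v{S}19]{BGGGS19} I.~Bez\'akov\'a, A.~Galanis, L.~A.~Goldberg, H.~Guo and D.~\v{S}tefankovi\v{c}. Approximation via correlation decay when strong spatial mixing fails. \emph{SIAM J. Comput.} 48(2), 2019.

\bibitem[BM94]{BM94} J.~van den Berg and C.~Maes. Disagreement percolation in the study of Markov fields. \emph{Ann. Probab.} 22(2), 1994.

\bibitem[EL75]{EL75} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975.

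\bibitem[FGYZ20]{FGYZ20} W.~Feng, H.~Guo, Y.~Yin and C.~Zhang. Fast sampling and counting $k$-SAT solutions in the local lemma regime. In \emph{STOC}, 2020. arXiv:1911.01319.

\bibitem[FHY21]{FHY21} W.~Feng, K.~He and Y.~Yin. Sampling constraint satisfaction solutions in the local lemma regime. In \emph{STOC}, 2021. arXiv:2011.03915.

\bibitem[GJL19]{GJL19} H.~Guo, M.~Jerrum and J.~Liu. Uniform sampling through the Lov\'asz local lemma. \emph{J. ACM} 66(3), 2019.

\bibitem[HSS11]{HSS11} B.~Haeupler, B.~Saha and A.~Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM} 58(6), 2011.

\bibitem[HSW21]{HSW21} K.~He, X.~Sun and K.~Wu. Perfect sampling for (atomic) Lov\'asz local lemma. arXiv:2107.03932, 2021.

\bibitem[HWY22]{HWY22} K.~He, C.~Wang and Y.~Yin. Sampling Lov\'asz local lemma for general constraint satisfaction solutions in near-linear time. In \emph{FOCS}, 2022. arXiv:2204.01520.

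\bibitem[JMP26]{JMP26} V.~Jain, C.~Mizgerd and H.~T.~Pham. A general counting and sampling Lov\'asz local lemma. arXiv:2609.23671, 2026.

\bibitem[JPV21]{JPV21} V.~Jain, H.~T.~Pham and T.-D.~Vuong. On the sampling Lov\'asz local lemma for atomic constraint satisfaction problems. arXiv:2102.08342, 2021.

\bibitem[LWYZZ26]{LWYZZ26} H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang and C.~Zhou. A counting and sampling Lov\'asz local lemma. arXiv:2608.08616, version 3, 2026.

\bibitem[Moi19]{Moi19} A.~Moitra. Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{J. ACM} 66(2), 2019.

\bibitem[MT10]{MT10} R.~A.~Moser and G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM} 57(2), 2010.

\bibitem[TW87]{TW87} M.~A.~Tanner and W.~H.~Wong. The calculation of posterior distributions by data augmentation. \emph{J. Amer. Statist. Assoc.} 82(398), 1987.

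\bibitem[WY24]{WY24} C.~Wang and Y.~Yin. A sampling Lov\'asz local lemma for large domain sizes. In \emph{FOCS}, 2024. arXiv:2307.14872.

\end{thebibliography}
\end{document}
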